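\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title[A Hall Condition and Minimal Toughness]
{A Hall Condition on Clique Trees and Minimally Tough Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no chordal graph is minimally \(t\)-tough for any \(t>1/2\).
This settles a conjecture of Dallard, Fern\'andez, Katona, Milani\v{c} and Varga, previously known for \(t\le1\) and for subclasses such as split graphs and strongly chordal graphs.
Neither the bound \(1/2\) nor chordality can be relaxed.

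The proof carries a Hall-type inequality from the leaves of a clique tree to its root.
It also locates a superfluous edge: in every noncomplete chordal graph of toughness greater than \(1\), some edge between two neighbors of simplicial vertices can be deleted without changing the toughness.
\end{abstract}

\maketitle

\section{Introduction}
Following Chv\'atal~\cite{Chvatal}, a graph \(G\) is \emph{\(t\)-tough} if \(|S|\ge t\,c(G-S)\) for every \(S\subseteq V(G)\) with \(c(G-S)\ge2\), where \(c\) counts components.
The \emph{toughness} \(\tau(G)\) is the largest such \(t\), and it is infinite for complete graphs.
For a real number \(t>0\), the graph \(G\) is \emph{minimally \(t\)-tough} if \(\tau(G)=t\) and \(\tau(G-e)<t\) for every edge \(e\)~\cite{BET}.

These graphs are hard to describe in general.
Every graph is an induced subgraph of one of them~\cite{KSV}, and recognizing them is DP-complete~\cite{KKV}.
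One may instead ask which induced subgraphs they must contain.
A \emph{hole} is an induced cycle of length at least four, and a graph is \emph{chordal} if it has no hole.
Katona and Varga~\cite{KV} showed that no chordal graph is minimally \(t\)-tough for \(1/2<t\le1\), and that no split graph is minimally \(t\)-tough for \(t>1/2\).
Dallard, Fern\'andez, Katona, Milani\v{c} and Varga~\cite{DFKMV} conjectured that the first statement holds for all \(t>1/2\), and they proved this for strongly chordal graphs.
More recently, Gollin, Milani\v{c} and Ogrin~\cite{GMO} studied minimal toughness in several classes of weakly chordal graphs.

We prove the conjecture.
\begin{theorem}
\label{thm:main}
For every \(t>1/2\), no chordal graph is minimally \(t\)-tough.
\end{theorem}

The new range is \(t>1\), where the theorem follows from a statement about single branches of a clique tree.
Let \(G\) be a noncomplete chordal graph.
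A \emph{clique tree} of \(G\) is a tree \(T\) whose nodes \(a\) index the maximal cliques \(P_a\) of \(G\), called \emph{bags}, in such a way that the \emph{support}
\[
  Q_x:=\{a\in V(T):x\in P_a\}
\]
of every vertex \(x\) induces a subtree.
Every chordal graph has a clique tree~\cite{Gavril}.
For adjacent nodes \(b\) and \(a\), the \emph{branch} \(T_{ba}\) is the component of \(T-ab\) containing \(a\).
Put \(V_{ba}:=\{x\in V(G):Q_x\subseteq T_{ba}\}\), and define the \emph{demand} of the branch by
\[
  d(b,a):=\max_{R\subseteq V_{ba}}\Bigl(t\,c\bigl(G[V_{ba}\setminus R]\bigr)-|R|\Bigr).
\]
If \(\ell\) is a leaf of \(T\) with neighbor \(\ell'\), the vertices of \(K_\ell:=P_\ell\cap P_{\ell'}\) are the \emph{anchors} of \(\ell\).
The anchors of a branch are the anchors of the leaves of \(T\) that it contains.

\begin{theorem}
\label{thm:hall}
Let \(t>1\), let \(G\) be a noncomplete \(t\)-tough chordal graph, and let \(T_{ba}\) be a branch of a clique tree of \(G\).
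At least one of the following holds:
\begin{itemize}
  \item \(G-yz\) is \(t\)-tough for some edge \(yz\) joining two anchors of \(T_{ba}\).
    \hfill\textup{[Edge]}
  \item At least \(d(b,a)+3/2\) anchors of \(T_{ba}\) belong to \(P_b\).
    \hfill\textup{[Hall]}
\end{itemize}
\end{theorem}

The proof resembles an argument of Huang~\cite{Huang}, who showed that Hall's condition is exact for hypergraphs indexed by the edges of a tree when every resource is supported on a subtree.
That proof works upward from the leaves.
It records what each branch must consume, merges these records at each node, and turns any shortage into a small vertex cover.
In the application to chordal graphs, which builds on work of Kabela and Kaiser~\cite{KabelaKaiser}, the cover becomes a separator that contradicts toughness.

We borrow the leaf-to-root viewpoint and the language of bags and supports, although we do not invoke Huang's theorem itself.
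By analogy, our resources are the anchors, the record of a branch is its demand instead of a matroid, and a shortage yields a deletable edge.
Two ingredients make our induction work.
First, the cost of deleting all bags of a subtree is an additive function of the subtree (Lemma~\ref{lem:additive}).
Second, we examine edges between anchors of \emph{different} leaves, which bounds the loss when branches are merged (Lemma~\ref{lem:two-leaves}).
The treatment of two anchors of the same leaf (Lemma~\ref{lem:one-leaf}) is in the spirit of the arguments with simplicial vertices in~\cite{KV,DFKMV}.

Theorem~\ref{thm:main} cannot be extended in either direction.
\begin{observation}
\label{obs:sharp}
Every path on at least three vertices is minimally \(1/2\)-tough.
For every \(k\ge4\) there is a minimally \(t\)-tough graph with \(t>1\) that has exactly one hole, of length \(k\).
\end{observation}

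Katona and Khan~\cite{KatonaKhan} characterized the minimally \(t\)-tough chordal graphs with \(t\le1/2\), so Theorem~\ref{thm:main} completes the classification of minimally tough chordal graphs.
Section~\ref{sec:other} gives further consequences.

\section{A Hall-type Theorem for Anchors}
\label{sec:hall}
In this section we prove Theorem~\ref{thm:hall}.
Throughout, \(t>1\), the graph \(G\) is noncomplete, chordal and \(t\)-tough, and \(T\) is a clique tree of \(G\).

\subsection{Preliminaries}
All graphs are finite and simple, and the graph with no vertices has no components.
Subtrees of \(T\) are nonempty and are identified with their node sets.
For a subtree \(W\), write \(P_W:=\bigcup_{a\in W}P_a\).
Two distinct vertices of \(G\) are adjacent exactly when their supports meet, so \(N[x]=P_{Q_x}\).
A pair \((b,a)\) of adjacent nodes \emph{leaves} \(W\) if \(b\in W\) and \(a\notin W\).

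The tree \(T\) has at least two nodes because \(G\) is not complete.
Bags are maximal cliques, so \(V_{ba}\supseteq P_a\setminus P_b\ne\emptyset\).
Taking \(R=\emptyset\) in the definition of the demand gives \(d(b,a)\ge t\).
In particular, a set \(R\) attaining \(d(b,a)\) is a proper subset of \(V_{ba}\).

Since supports are subtrees, we have the following two decompositions:
\begin{enumerate}
  \item[(D1)] For every subtree \(W\), the graph \(G-P_W\) is the disjoint union of the graphs \(G[V_{ba}]\) over the pairs \((b,a)\) leaving \(W\), with no edges between them.
  \item[(D2)] For adjacent nodes \(a,b\), the graph \(G-(P_a\cap P_b)\) is the disjoint union of \(G[V_{ba}]\) and \(G[V_{ab}]\), with no edges between them.
\end{enumerate}
Delete \(P_a\cap P_b\) together with sets attaining \(d(b,a)\) and \(d(a,b)\).
At least two components remain, so (D2) and toughness give
\begin{equation}
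\label{eq:edge-capacity}
  |P_a\cap P_b|\ge d(b,a)+d(a,b)\ge2t.
\end{equation}

For each leaf \(\ell\), fix a vertex \(v_\ell\in P_\ell\setminus K_\ell\).
Then \(Q_{v_\ell}=\{\ell\}\) and \(N[v_\ell]=P_\ell\).
By \eqref{eq:edge-capacity}, we have \(|K_\ell|\ge\lceil2t\rceil\ge3\).

\begin{definition}
The \emph{slack} of a subtree \(W\) is
\[
  \sigma(W):=\min\bigl\{|S|-t\,c(G-S):P_W\subseteq S\subseteq V(G)\bigr\}.
\]
A set \(S\) attaining this minimum is \emph{optimal} for \(W\).
\end{definition}

Every set containing a bag has at least \(2t\) vertices, so toughness gives \(\sigma(W)\ge0\).
Clearly \(\sigma(W)\le\sigma(W')\) whenever \(W\subseteq W'\).
By (D1), the minimum can be taken independently in each branch leaving \(W\), and hence
\begin{equation}
\label{eq:slack}
  \sigma(W)=|P_W|-\sum_{(b,a)\text{ leaving }W}d(b,a).
\end{equation}
For the same reason, if \(S\) is optimal for \(W\), then \(G-S\) has a component inside \(V_{ba}\) for every pair \((b,a)\) leaving \(W\).

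\begin{lemma}
\label{lem:additive}
For every node \(r\) there is a function \(\mu:V(T)\to\mathbb R_{\ge0}\) such that
\[
  \sigma(W)=\mu(W):=\sum_{a\in W}\mu(a)\qquad\text{for every subtree \(W\) containing \(r\)}.
\]
\end{lemma}

\begin{proof}
Set \(\mu(r):=\sigma(\{r\})\).
For \(a\ne r\), let \(b\) be the neighbor of \(a\) on the path to \(r\), and set
\[
  \mu(a):=|P_a\setminus P_b|+d(b,a)-\sum_{a'\in N_T(a)\setminus\{b\}}d(a,a').
\]
Let \(W\) be a subtree that contains \(r\) and \(b\) but not \(a\).
Then \(P_a\cap P_W=P_a\cap P_b\), so \eqref{eq:slack} gives \(\sigma(W\cup\{a\})-\sigma(W)=\mu(a)\).
The required identity follows by induction on \(|W|\), and \(\mu(a)\ge0\) because \(\sigma\) is monotone.
\end{proof}

\begin{lemma}
\label{lem:restore}
Let \(W\) be a subtree of \(T\).
\begin{enumerate}
  \item[(i)] If \(W\) contains the supports of two distinct nonadjacent vertices, then \(\sigma(W)\ge2t+2\).
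  \item[(ii)] If \(W\ne T\) and \(W\) contains the supports of all vertices of a nonempty clique \(C\), then \(\sigma(W)\ge t+|C|\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S\) be optimal for \(W\).
If \(Q_x\subseteq W\), then \(N[x]\subseteq S\).
In (i), removing the two vertices from \(S\) therefore creates two new components.
In (ii), removing \(C\) from \(S\) creates one new component, and \(G-S\) already has a component because some pair leaves \(W\).
In both cases the new set leaves at least two components, so toughness applies to it and gives the stated bound.
\end{proof}

\subsection{Critical Edges between Anchors}
\begin{definition}
\label{def:witness}
An edge \(yz\) is \emph{critical} if \(G-yz\) is not \(t\)-tough.
A \emph{witness} for \(yz\) is a set \(S\subseteq V(G)\) such that
\[
  c_S:=c(G-yz-S)\ge2\qquad\text{and}\qquad|S|<t\,c_S.
\]
\end{definition}

Every critical edge has a witness \(S\).
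Since \(G\) is \(t\)-tough, we must have \(c(G-S)\ne c_S\).
Hence \(y\) and \(z\) lie outside \(S\), in distinct components of \(G-yz-S\), which we denote by \(U_y\) and \(U_z\).
In particular, \(S\) contains every common neighbor of \(y\) and \(z\).
These standard remarks hold for every \(t>0\) and every \(t\)-tough graph.

\begin{lemma}
\label{lem:one-leaf}
Let \(\ell\) be a leaf of \(T\) such that every edge with both ends in \(K_\ell\) is critical.
\begin{enumerate}
  \item[(i)] For distinct \(y,z\in K_\ell\), we have \(\sigma(Q_y\cup Q_z)<2t+2\).
  \item[(ii)] If \(y\in K_\ell\) and \(Q_x\subseteq Q_y\), then \(x\in P_\ell\).
  \item[(iii)] No vertex of \(K_\ell\) belongs to the bag of another leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let \(S\) be a witness for \(yz\), and write \(v:=v_\ell\).
Then \(N[v]\setminus\{y,z\}\subseteq S\).
We show that \(U_y=\{y\}\) and \(U_z=\{z\}\).

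Suppose that both components have at least two vertices, and let \(S':=(S\setminus\{v\})\cup\{y,z\}\).
The graph \(G-S'\) retains the other \(c_S-2\) components.
It also has the component \(\{v\}\) and at least one component inside each of \(U_y-y\) and \(U_z-z\).
Thus \(c(G-S')\ge c_S+1\), whereas \(|S'|=|S|+1<t(c_S+1)\).
This contradicts toughness.

Suppose next that exactly one of them is a single vertex, say \(U_y=\{y\}\), and let \(S':=(S\setminus\{v\})\cup\{z\}\).
Now \(G-S'\) retains the other \(c_S-2\) components, has the component \(\{v,y\}\), and has a component inside \(U_z-z\).
Thus \(c(G-S')\ge c_S\) and \(|S'|=|S|<t\,c_S\), which is again impossible.

Consequently, \(S\cup\{y,z\}\) contains \(N[y]\cup N[z]=P_{Q_y\cup Q_z}\) and leaves \(c_S-2\) components.
Therefore
\[
  \sigma(Q_y\cup Q_z)\le|S|+2-t(c_S-2)<2t+2.
\]

For (ii), choose \(z\in K_\ell\setminus\{y\}\).
If \(x\notin P_\ell\), then \(x\) and \(v_\ell\) are distinct nonadjacent vertices whose supports lie in \(Q_y\cup Q_z\).
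Lemma~\ref{lem:restore}(i) then contradicts (i).

For (iii), suppose that \(y\in K_\ell\cap P_{\ell'}\) for a leaf \(\ell'\ne\ell\).
Then \(x=v_{\ell'}\) contradicts (ii).
\end{proof}

\begin{lemma}
\label{lem:two-leaves}
Let \(a_1,a_2\) be distinct neighbors of a node \(r\), and let \(\ell_1\in T_{ra_1}\) and \(\ell_2\in T_{ra_2}\) be leaves of \(T\).
Let
\[
  y\in(K_{\ell_1}\cap P_r)\setminus P_{\ell_2},\qquad z\in(K_{\ell_2}\cap P_r)\setminus P_{\ell_1}.
\]
If \(yz\) is critical, then
\[
  \sigma\bigl((Q_y\setminus T_{ra_1})\cup(Q_z\setminus T_{ra_2})\bigr)<2.
\]
\end{lemma}

\begin{proof}
Let \(S\) be a witness for \(yz\) of minimum size, and write \(v:=v_{\ell_1}\).
Since \(N[v]=P_{\ell_1}\subseteq N[y]\setminus\{z\}\), we have \(N[v]\subseteq S\cup U_y\).
If \(v\in S\), then removing \(v\) from \(S\) only adds it to \(U_y\) and gives a smaller witness.
Hence \(v\in U_y\).

The graph \(U_y-y\) is connected.
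Otherwise \(S\cup\{y\}\) would leave at least \(c_S+1\) components in \(G\), although its size is less than \(t(c_S+1)\).
Moreover, \(U_y-y\) avoids \(P_r\), because \(P_r\setminus\{y,z\}\subseteq S\) and \(z\notin U_y\).
As \(U_y-y\) contains \(v\in V_{ra_1}\), it lies inside \(V_{ra_1}\) by (D1).
By symmetry, \(U_z-z\) is nonempty, connected and contained in \(V_{ra_2}\).

Put \(S':=S\cup\{y,z\}\), so that \(c(G-S')=c_S\).
Let \(a\in Q_y\setminus T_{ra_1}\) and \(x\in P_a\setminus\{y,z\}\).
Then \(x\) is a neighbor of \(y\), so \(x\in S\cup U_y\).
Since \(a\in Q_x\), we have \(x\notin V_{ra_1}\), and therefore \(x\in S\).
The same argument applies to \(Q_z\setminus T_{ra_2}\).
Thus \(S'\) contains every bag of the subtree in the statement, and the slack of that subtree is at most \(|S|+2-t\,c_S<2\).
\end{proof}

\subsection{Recursive Setup and Proof of Theorem~\ref{thm:hall}}
\begin{proof}[Proof of Theorem~\ref{thm:hall}]
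Fix a branch \(T_0=T_{b_0a_0}\) for which [Edge] fails.
Thus every edge joining two anchors of \(T_0\) is critical, and Lemma~\ref{lem:one-leaf} applies to every leaf of \(T\) in \(T_0\).
We show that [Hall] holds for \(T_0\).

\subsubsection{Inductive Setup}
Root \(T\) at \(b_0\), and fix a leaf \(\rho\) of \(T\) outside \(T_0\), possibly \(b_0\) itself.
By Lemma~\ref{lem:one-leaf}(iii), distinct leaves in \(T_0\) have disjoint sets of anchors, and no anchor of \(T_0\) belongs to \(P_\rho\).

For a node \(a\in T_0\) with parent \(b\), abbreviate \(T_a:=T_{ba}\), \(V_a:=V_{ba}\) and \(d_a:=d(b,a)\).
Let \(Y_a\) be the set of anchors of \(T_a\) that belong to \(P_b\), and define the \emph{surplus} at \(a\) by
\[
  h(a):=|Y_a|-d_a.
\]
Call \(T_a\) a \emph{leg} if none of its nodes has more than one child.
We prove, by induction on \(|T_a|\), that
\begin{equation}
\label{eq:surplus}
  h(a)\ge
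  \begin{cases}
    3/2,&\text{if \(T_a\) is a leg},\\
    2,&\text{otherwise}.
  \end{cases}
\end{equation}
For \(a=a_0\) this implies [Hall].
Since \(d_a\ge t>1\), inequality \eqref{eq:surplus} also implies \(|Y_a|\ge3\).

\subsubsection{The Surplus of a Leg}
Let \(T_a\) be a leg ending at the leaf \(\ell\), and let \(b\) be the parent of \(a\).
The support of each vertex of \(K_\ell\) meets the path from \(\ell\) to \(b\) in an initial segment.
Choose distinct \(y,z\in K_\ell\) with the two longest such segments.
Put
\[
  W:=Q_y\cup Q_z,\qquad K^0:=\{x\in K_\ell:Q_x\subseteq W\}.
\]
Since \(\rho\notin W\), Lemma~\ref{lem:restore}(ii) applies to the clique \(K^0\cup\{v_\ell\}\).
Together with Lemma~\ref{lem:one-leaf}(i), it gives
\[
  t+|K^0|+1\le\sigma(W)<2t+2.
\]
Hence \(|K^0|<t+1\), that is, \(|K^0|\le\lceil t\rceil\).
It follows that
\[
  |K_\ell\setminus K^0|\ge\lceil2t\rceil-\lceil t\rceil\ge t-\tfrac12>0.
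\]
To check the middle inequality, write \(t=k+\theta\) with \(k\in\mathbb Z\) and \(0<\theta\le1\).
The difference of the ceilings is \(k\) if \(\theta\le1/2\), and \(k+1\) otherwise.

If \(x\in K_\ell\setminus P_b\), then \(Q_x\) is an initial segment of the leg, so \(x\in K^0\) by the choice of \(y\) and \(z\).
Therefore \(K_\ell\setminus K^0\subseteq Y_a\).
In particular, some anchor of \(\ell\) other than \(y\) and \(z\) belongs to \(P_b\), and then so do \(y\) and \(z\).
Since \(y,z\in K^0\), we obtain
\[
  |Y_a|\ge|K_\ell\setminus K^0|+2\ge t+\tfrac32.
\]
The support \(Q_y\) contains all of \(T_a\), so Lemma~\ref{lem:one-leaf}(ii) gives \(V_a\subseteq P_\ell\).
Thus \(V_a\) is a clique and \(d_a=t\).
This proves \eqref{eq:surplus} for legs.

We need one more property of a leg \(T_a\):
\begin{equation}
\label{eq:leg-expansion}
  \sigma\Bigl(\bigcup_{y\in Y}(Q_y\setminus T_a)\Bigr)\ge|Y|
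  \qquad\text{for every nonempty }Y\subseteq Y_a.
\end{equation}
Let \(W'\) be the subtree on the left.
It contains \(b\) but not \(\rho\), so \((b,a)\) and at least one other pair leave \(W'\).
Since \(d_a=t\) is attained by the empty set, there is an optimal set \(S\) for \(W'\) that avoids \(V_a\).
The clique \(V_a\) is then one of at least two components of \(G-S\).
Each vertex of \(Y\) is adjacent to \(v_\ell\in V_a\) and has all its neighbors in \(P_{W'}\cup V_a\).
Removing \(Y\) from \(S\) therefore leaves the number of components unchanged.
Toughness applied to \(S\setminus Y\) gives \eqref{eq:leg-expansion}.

\subsubsection{Merge the Child Branches}
Now suppose that \(T_a\) is not a leg, and let \(b\) be the parent of \(a\).
Let \(r\) be the node of \(T_a\) nearest to \(a\) that has at least two children, and let \(a_1,\ldots,a_k\) be its children.
Let \(W\) be the path from \(a\) to \(r\); possibly \(a=r\).
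The pairs leaving \(W\) are \((a,b)\) and \((r,a_1),\ldots,(r,a_k)\).

The sets \(Y_{a_1},\ldots,Y_{a_k}\) are pairwise disjoint subsets of \(P_r\), and those of their elements that lie in \(P_b\) belong to \(Y_a\).
Hence
\[
  |P_W\setminus P_b|\ge\sum_{i=1}^k|Y_{a_i}|-|Y_a|.
\]
By \eqref{eq:edge-capacity}, we also have \(|P_W\cap P_b|\ge d(a,b)+d_a\).
Substituting both bounds into \eqref{eq:slack} gives
\[
  \sigma(W)=|P_W|-d(a,b)-\sum_{i=1}^kd_{a_i}
  \ge\sum_{i=1}^k\bigl(|Y_{a_i}|-d_{a_i}\bigr)-\bigl(|Y_a|-d_a\bigr).
\]
Equivalently,
\begin{equation}
\label{eq:merge}
  h(a)\ge\sum_{i=1}^kh(a_i)-\sigma(W).
\end{equation}
So merging loses at most \(\sigma(W)\) of the surplus, and it remains to bound this loss.

\subsubsection{Bound the Loss}
Let \(\mu\) be the function given by Lemma~\ref{lem:additive} for the node \(r\).
For \(y\in Y_{a_i}\), put \(Q'_y:=Q_y\setminus T_{a_i}\), which is a subtree containing \(r\).
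Lemmas~\ref{lem:one-leaf}(iii) and~\ref{lem:two-leaves} give
\begin{equation}
\label{eq:mixed}
  \mu(Q'_y\cup Q'_z)<2\qquad\text{for all }y\in Y_{a_i},\ z\in Y_{a_j},\ i\ne j.
\end{equation}
Every \(Y_{a_j}\) is nonempty by induction, so \(\mu(Q'_y)<2\) for each \(y\in Y_{a_1}\cup\cdots\cup Y_{a_k}\).

Call such a vertex \(y\) \emph{long} if \(W\subseteq Q'_y\).
There are at least three long vertices.
Indeed, if \(a=r\), then all vertices of \(Y_{a_1}\) are long.
If \(a\ne r\) and \(a'\) is the only child of \(a\), then each vertex of \(Y_{a'}\) lies in \(P_a\) and is an anchor of a leaf below \(r\), so it is long.
In both cases the inductive hypothesis supplies three vertices.

The existence of one long vertex gives \(\sigma(W)=\mu(W)<2\).
If \(k\ge3\), then \eqref{eq:merge} yields \(h(a)>\frac92-2>2\).
If \(k=2\) and neither \(T_{a_1}\) nor \(T_{a_2}\) is a leg, it yields \(h(a)>2+2-2=2\).
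We may therefore assume that \(k=2\) and that \(T_{a_1}\) is a leg.

Let \(y_1,y_2,y_3\in Y_{a_1}\) be distinct, and let \(Z\subseteq V(T)\) satisfy \(\mu(Q'_{y_i}\cup Z)<2\) for \(i=1,2,3\).
By \eqref{eq:leg-expansion} and the nonnegativity of \(\mu\),
\[
  3\le\mu(Q'_{y_1}\cup Q'_{y_2}\cup Q'_{y_3})
  \le\mu(Z)+\sum_{i=1}^3\mu(Q'_{y_i}\setminus Z)
  <\mu(Z)+3\bigl(2-\mu(Z)\bigr),
\]
and hence
\begin{equation}
\label{eq:three-halves}
  \mu(Z)<\tfrac32.
\end{equation}
By \eqref{eq:mixed}, this applies to \(Z=Q'_z\) for every \(z\in Y_{a_2}\).

Suppose first that \(T_{a_2}\) is not a leg.
If some \(z\in Y_{a_2}\) is long, then \(\sigma(W)\le\mu(Q'_z)<3/2\).
Otherwise \(Y_{a_1}\) contains three long vertices, and \eqref{eq:three-halves} applies to them with \(Z=W\).
In either case \(\sigma(W)<3/2\), so \eqref{eq:merge} gives
\[
  h(a)>\tfrac32+2-\tfrac32=2.
\]

Finally, suppose that \(T_{a_1}\) and \(T_{a_2}\) are both legs.
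Two long vertices \(z_1,z_2\) belong to the same set \(Y_{a_i}\), and by symmetry we may take \(i=2\).
Using \eqref{eq:three-halves} for \(Q'_{z_1}\) and \(Q'_{z_2}\), and \eqref{eq:leg-expansion} for the leg \(T_{a_2}\), we obtain
\[
  \sigma(W)\le\mu(Q'_{z_1}\cap Q'_{z_2})
  =\mu(Q'_{z_1})+\mu(Q'_{z_2})-\mu(Q'_{z_1}\cup Q'_{z_2})
  <\tfrac32+\tfrac32-2=1.
\]
Now \eqref{eq:merge} gives \(h(a)>\frac32+\frac32-1=2\).
Thus \eqref{eq:surplus} holds in every case, and [Hall] follows.
\end{proof}

\section{Minimally Tough Chordal Graphs}
\label{sec:minimal}

\subsection{Finding a Deletable Edge}
A vertex is \emph{simplicial} if its neighbors form a clique.
Each \(v_\ell\) is simplicial, so every anchor is adjacent to a simplicial vertex.

\begin{theorem}
\label{thm:edge}
Every noncomplete chordal graph \(G\) with \(\tau(G)>1\) has an edge \(yz\) such that \(\tau(G-yz)=\tau(G)\) and each of \(y\) and \(z\) is adjacent to a simplicial vertex of \(G\).
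\end{theorem}

\begin{proof}
Put \(t:=\tau(G)\), and let \(b\) be a leaf of a clique tree of \(G\), with neighbor \(a\).
Suppose that [Edge] fails for \(T_{ba}\).
By Lemma~\ref{lem:one-leaf}(iii), no anchor of \(T_{ba}\) belongs to \(P_b\), so [Hall] fails as well.
This contradicts Theorem~\ref{thm:hall}.
Hence \(G-yz\) is \(t\)-tough for some edge \(yz\) joining two anchors.
Deleting an edge cannot increase toughness, so \(\tau(G-yz)=t\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The range \(t\le1\) is due to Katona and Varga~\cite{KV}.
We include a short proof to keep the paper self-contained.

\begin{lemma}
\label{lem:small}
Let \(0<t\le1\), and let \(G\) be a minimally \(t\)-tough graph.
Then every simplicial vertex of \(G\) has degree one.
\end{lemma}

\begin{proof}
The graph \(G\) is connected and noncomplete.
Suppose that a simplicial vertex \(v\) has two neighbors \(y\) and \(z\).
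Let \(S\) be a witness for \(yz\), as in Definition~\ref{def:witness}.
Then \(N[v]\setminus\{y,z\}\subseteq S\).
The set \(S\setminus\{v\}\) leaves \(c_S-1\) components in \(G\), and its size is less than \(t\,c_S-1\le t(c_S-1)\).
Toughness therefore forces \(c_S=2\).

Now \(|S|<2t\le2\), so \(S=\{v\}\), \(N(v)=\{y,z\}\) and \(t>1/2\).
In particular, \(G\) has no cutvertex.
If \(U_y\ne\{y\}\), then \(y\) is a cutvertex, and the same holds for \(z\).
Hence \(G\) is a triangle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G\) be a minimally \(t\)-tough chordal graph.
Theorem~\ref{thm:edge} shows that \(t\le1\).
A leaf of a clique tree supplies a simplicial vertex, which has degree one by Lemma~\ref{lem:small}.
Since \(G\) is connected and noncomplete, the neighbor of this vertex is a cutvertex.
Therefore \(t\le1/2\).
\end{proof}

\subsection{Sharpness and Further Discussion}
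The examples for Observation~\ref{obs:sharp} are the familiar paths and wheels.

\begin{proof}[Proof of Observation~\ref{obs:sharp}]
A path on at least three vertices has toughness \(1/2\), and deleting any edge disconnects it.

For \(k\ge4\), join a new vertex to every vertex of a \(k\)-cycle.
This cycle is the only hole of the resulting wheel.
Every separating set consists of the new vertex and \(j\ge2\) vertices of the cycle, and it leaves at most \(j\) components.
Thus the toughness exceeds \(1\).
Deleting any edge creates a vertex of degree two, whose neighbors separate it from the rest of the graph.
The toughness then drops to at most \(1\).
\end{proof}

These wheels have toughness at most \(3/2\), and our proof does not decide whether a bounded number of holes can suffice for large \(t\).

\begin{question}
Does the minimum number of holes in a minimally \(t\)-tough graph tend to infinity with \(t\)?
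\end{question}

\section{Other Consequences of the Hall-type Theorem}
\label{sec:other}

\subsection{Unavoidable induced subgraphs}
It was shown in~\cite{DFKMV} that every minimally \(t\)-tough graph with \(t>1\) contains a hole or an induced sun.
The same paper shows that for \(t>1/2\) such a graph contains an induced \(C_4\), \(C_5\) or \(2K_2\).
Every hole of length at least six contains an induced \(2K_2\), so the following form of Theorem~\ref{thm:main} strengthens both results.

\begin{corollary}
Every minimally \(t\)-tough graph with \(t>1/2\) contains a hole.
\end{corollary}

\subsection{Vertices of small degree}
Generalizing a conjecture of Kriesell, Katona and Varga~\cite{KV} proposed that every minimally \(t\)-tough graph has a vertex of degree \(\lceil2t\rceil\).
This holds for all chordal graphs.

\begin{corollary}
Every minimally \(t\)-tough chordal graph has a vertex of degree \(\lceil2t\rceil\).
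\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we have \(\lceil2t\rceil=1\).
By Lemma~\ref{lem:small}, every simplicial vertex has degree one.
\end{proof}

\subsection{Several deletable edges}
Theorem~\ref{thm:hall} concerns one branch at a time, so it can be applied in several parts of the graph.
Call a branch \(T_{ba}\) \emph{closed} if none of its anchors belongs to \(P_b\).

\begin{corollary}
Let \(G\) be a noncomplete chordal graph with \(\tau(G)>1\).
If a clique tree of \(G\) has \(k\) pairwise disjoint closed branches, then \(G\) has a matching \(M\) of size \(k\) such that \(\tau(G-e)=\tau(G)\) for each \(e\in M\).
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hall} with \(t=\tau(G)\).
A closed branch \(T_{ba}\) violates [Hall], so it satisfies [Edge].
Its anchors lie in \(V_{ba}\), and these sets are disjoint for disjoint branches.
The \(k\) resulting edges therefore form a matching.
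\end{proof}

\end{document}
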